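\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Pf}{Pf}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{Gorenstein Biliaison and Rational Equivalence \\
of Points on Surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hartshorne proved that general points on a nonsingular cubic surface are
strictly Gorenstein linked, on that surface, to a single point. We determine
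the Gorenstein biliaison classes of all zero-dimensional subschemes of any
nonsingular surface in $\PP^3$ that contains a line. They are in bijection with
the Chow group of zero-cycles of degree zero. In particular, every subscheme of
length $n$ of a nonsingular cubic surface is joined to a point by biliaisons on
the surface. We show that $O(\sqrt n)$ biliaisons suffice, and that this order
is optimal. We also classify the biliaison classes on every nonsingular quartic
surface.
\end{abstract}

The first test of Gorenstein liaison in codimension three is the case of points
in $\PP^3$. Hartshorne \cite{H} approached it by fixing a surface through the
points and working with the arithmetically Cohen--Macaulay (ACM) curves of that
surface. On a plane or a nonsingular quadric he reached $n$ general points from
one point by elementary biliaisons. On a nonsingular cubic surface he showed that
$n$ general points lie in the strict Gorenstein liaison class of a point
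\cite[2.4]{H}, and he deduced the same for $n\le 19$ general points of $\PP^3$.
His argument on the cubic needs the points to be general, and it does not give
biliaisons.

When no surface is fixed and arbitrary Gorenstein links are allowed, much more is
now known. In characteristic zero, Eisenbud, Hartshorne and Schreyer \cite{EHS}
showed that $n$ general points are glicci (Gorenstein linked to a complete
intersection) for $n\le 33$ and $n=37,38$. Recently Somasundaram \cite{So} has
shown that every zero-dimensional subscheme of projective space is glicci. For
the finer problem of biliaison on a fixed surface, the closest earlier work is
that of Casanellas and Hartshorne \cite{CH}. They gave a criterion in terms of
ACM sheaves, and proved that all zero-schemes on a nonsingular quadric are
equivalent, using the known list of ACM sheaves on the quadric. No such list is
available in higher degree.

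Our main result says that on a surface containing a line, biliaison is rational
equivalence. Let $X\subseteq\PP^3$ be a nonsingular surface of any degree, let
$o$ be a point on a line of $X$, and let $A_0(X)$ be the group of zero-cycles of
degree zero modulo rational equivalence. We prove in (3.2) that
\[
Z\longmapsto [Z]-(\deg Z)[o]
\]
{\em is a bijection from the set of biliaison classes of zero-schemes on $X$ to
$A_0(X)$}. For reduced schemes the biliaisons can be made on nonsingular curves,
through reduced schemes. We also determine the strict liaison classes.

It follows that there is a single biliaison class on every nonsingular cubic
surface, and on every nonsingular surface over $\overline{\mathbb F}_p$ that
contains a line (3.3). It also follows that every finite subset of $\PP^3$ is
joined to a point by biliaisons on nonsingular ACM curves, all lying on one
nonsingular surface (3.4). Over ${\mathbb C}$, on the other hand, Hartshorne's
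statement fails on every nonsingular surface of degree $\ge4$ (3.5). On a cubic
surface we show that the number of biliaisons needed for a scheme of length $n$
is of order $\sqrt n$ in the worst case (4.1).

The theorem has a form (3.1) that applies to some surfaces without lines, where
the Hilbert function gives a second invariant. This leads to a classification on
all nonsingular surfaces of degree $\le4$. In degree $\ge5$ one class of surfaces
remains undecided; it is described in \S5.

The proof starts from the criterion of \cite{CH}, where a Grothendieck group is
also used. Our main observation is that one line is enough to make every ACM
bundle a {\em direct summand} of an iterated extension of ACM line bundles. The
argument for this is a graded form of one used to study thick subcategories over
a hypersurface \cite{Ta}. We then remove the extra summand by the cofinality
argument of algebraic $K$-theory \cite{He}, \cite{Th}.

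\section{Basic Notions and Invariants}

Let $k$ be an algebraically closed field of any characteristic, and let
$R=k[x_0,\dots,x_3]$. Let $X\subseteq\PP^3$ be a nonsingular surface of degree
$d$, with equation $f$, plane section $H$ and coordinate ring $S=R/(f)$. We write
$\m$ for the irrelevant ideal. Modules are finitely generated and graded, and
homomorphisms have degree zero. A {\em zero-scheme} is a nonempty
zero-dimensional closed subscheme of $X$, and a {\em curve} is a nonzero
effective divisor on $X$. Their saturated ideals $I_Z$, $I_C$ are taken in $S$.

We say that $Z'$ is obtained from $Z$ by an {\em elementary biliaison} of height
$m$ on $X$ if both lie on an ACM curve $C\subseteq X$ and $Z'\sim Z+mH$ on $C$,
that is,
\[
I_{Z'}/I_C\cong (I_Z/I_C)(-m).
\]
We say that $Z$ and $Z'$ are {\em strictly linked} on $X$ if they are residual to
each other in a divisor of $|mH-K_C|$ on such a curve. These relations generate
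{\em biliaison on $X$} and {\em strict liaison on $X$}. Every curve on $X$ is
locally Gorenstein, so these are the notions of \cite[\S1]{H}, with the curves
required to lie on $X$. An elementary biliaison is a composite of two strict
links on the same curve \cite[1.1]{H}.

Maximal Cohen--Macaulay (MCM) $S$-modules correspond to ACM vector bundles on
$X$. We call an MCM module of rank one a {\em layer}. Up to twist, the layers are
the ideals of the ACM curves. As in \cite{CH}, a module is {\em layered} if it
has a finite filtration whose factors are layers. Free modules are layered. Two
layered modules are {\em similar} if they have such filtrations with the same
factors, up to order and individual twists.

For every zero-scheme $Z$, a minimal set of generators of $\Ext^1_S(I_Z,S)$
defines an exact sequence
\begin{equation}\label{N}
0\to F\to N\to I_Z\to 0
\end{equation}
with $N$ MCM and $F$ free. The rank of $F$ is the Cohen--Macaulay type of
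$S/I_Z$.

We use Bertini's theorem in the following form. If a coherent sheaf
${\mathcal F}$ on $X$ is locally free on an open set $U$, then for $e\gg0$ the
global sections of ${\mathcal F}(e)$ generate its $1$-jets on $U$. Hence, in any
characteristic, the locus in $U$ where a general map from a sum of sufficiently
negative line bundles to ${\mathcal F}$ has a given rank is empty or nonsingular
of the expected codimension.

The next result is the sufficiency part of \cite[3.1]{CH}. We go through the
argument because we need the number of steps and the last assertion.

\head{Proposition 1.1.} {\em Suppose given exact sequences
\[
0\to E\to M\to I_Z(a)\to0,\qquad 0\to E'\to M\to I_{Z'}(a')\to 0,
\]
where $E$ and $E'$ are similar layered modules of rank $r$. Then $Z$ and $Z'$ are
joined by $2r$ elementary biliaisons on $X$. If $Z$ and $Z'$ are reduced, the
intermediate schemes can be taken reduced and the curves nonsingular.}

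\head{Proof.} Let $0=E_0\subset\dots\subset E_r=E$ be the filtration, with layers
$P_j=E_j/E_{j-1}$. For $e\gg0$ choose general maps $\sigma_j:P_j(-e)\to M$, and
put
\[
J_j=M\Big/\Big(E_j+\sum_{i>j}\im\sigma_i\Big),\qquad 0\le j\le r.
\]
We claim that $J_j$ is a twist of the ideal of a zero-scheme $W_j$. For $j=r$
this holds with $W_r=Z$. Let $j<r$. The module $M/E_j$ is torsion-free of depth
$\ge2$, and its sheaf is locally free of rank $r-j+1$ away from $Z$. By Bertini,
\[
\tau_j:\bigoplus_{i>j}P_i(-e)\to M/E_j
\]
is the inclusion of a subbundle outside a finite set. So $\tau_j$ is injective.
Its source is MCM, so its cokernel $J_j$ has depth $\ge2$ at $\m$ and depth
$\ge1$ at every closed point of $X$. Thus $J_j$ is torsion-free of rank one. Its
first Chern class is a multiple of $H$, so it is a twist of the saturated ideal
of a finite subscheme. This subscheme is nonempty: the image of $\tau_j$ lies in
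$\m(M/E_j)$, so $J_j$ needs at least two generators.

For $j\ge1$ let $T=M/(E_j+\sum_{i\ge j}\im\sigma_i)$. This is a torsion module,
and it is the cokernel of both $P_j(-e)\to J_j$ and $P_j\to J_{j-1}$. These maps
are therefore injective, and their images are twists of ideals of ACM curves
containing $W_j$ and $W_{j-1}$ respectively. The multiplicity of either curve
along a prime divisor is the length of $T$ there. So they are the same curve
$C_j$, and $I_{W_j}/I_{C_j}$ and $I_{W_{j-1}}/I_{C_j}$ are both twists of $T$.
Hence $r$ elementary biliaisons join $Z$ to $W_0$. The module $J_0$ depends only
on the maps $\sigma_j$. Using the same maps, suitably reordered, with the
filtration of $E'$, we join $Z'$ to $W_0$ in $r$ steps.

Now suppose $Z$ is reduced. Away from $Z$, the schemes $W_j$ and $C_j$ are the
degeneracy loci of $\tau_j$ and $(\sigma_j,\tau_j)$. They are nonsingular there,
because the loci of corank $\ge 2$ have expected codimension $6$ and $4$. At a
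point $y\in Z$ the stalk of $M/E_j$ is an extension of $\m_y$ by a free module.
Since $\Ext^1(\m_y,\cO_y)=k$, this stalk is either free or isomorphic to
$\m_y\oplus\cO_y^{r-j}$. In the first case $C_j$ and $W_j$ miss $y$. In the
second, $\tau_j$ projects isomorphically to $\cO_y^{r-j}$, so the stalk of $J_j$
is $\m_y$, and $\sigma_j$ gives a minimal generator of it. Then $W_j$ is reduced
and $C_j$ is nonsingular at $y$. The same argument applies to $Z'$.

\bigskip
We now introduce two invariants. For a zero-cycle $z$ put
\[
\gamma(z)=d\,z-(\deg z)H^2\in A_0(X).
\]
The group $A_0(X)$ is divisible, being generated by images of Jacobians. By the
theorem of Roitman \cite{Ro}, completed in characteristic $p$ by Milne \cite{Mi},
its torsion subgroup is isomorphic to that of the Albanese variety, which is zero
here. So multiplication by $d$ is an automorphism of $A_0(X)$. We also recall
that $[p]\mapsto[\cO_p]$ embeds $CH_0(X)$ in $K_0(X)$, the inverse on its image
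being $-c_2$.

Define polynomials $h_Z$ and $h_C$ by writing the Hilbert series of $S/I_Z$ and
$S/I_C$ as $h_Z(t)/(1-t)$ and $h_C(t)/(1-t)^2$. Let
$\hh\subseteq{\mathbb Z}[t,t^{-1}]$ be the ideal generated by the $h_C$ for all
ACM curves $C\subseteq X$. It contains $h_H=1+t+\dots+t^{d-1}$. If $X$ contains a
line, it is the unit ideal.

\head{Proposition 1.2.} a) {\em For every divisor $C$ on $X$ we have
$\gamma(H\cdot C)=0$.}

b) {\em If $Z'$ is obtained from $Z$ by an elementary biliaison of height $m$ on
$X$, then $\gamma(Z')=\gamma(Z)$ and $h_{Z'}\equiv t^mh_Z \pmod{\hh}$.}

c) {\em If $Z$ and $Z'$ are strictly linked on $C\subseteq X$, then
$\gamma(Z')=-\gamma(Z)-\gamma(C^2)$.}

\head{Proof.} Let $i:X\to\PP^3$ be the inclusion. Then
$d\,H\cdot C=i^*i_*C=(\deg C)H^2$, which is a). In b), we have
$[\cO_{Z'}]-[\cO_Z]=[\cO_C]-[\cO_C(-m)]$ in $K_0(X)$, so
$[Z']=[Z]+mH\cdot C$. Comparing Hilbert series gives
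$h_{Z'}=t^mh_Z+h_C(1-t^m)/(1-t)$. In c), adjunction gives
$[Z]+[Z']=(m-d+4)H\cdot C-C^2$.

\head{Question 1.3.} {\em On which surfaces do the two invariants in\/ {\em (1.2b)}
determine the biliaison class?}

\section{Surfaces with Enough Layers}

We say that $X$ {\em has enough layers} if every MCM $S$-module is a direct
summand of a layered module. This is trivially true of a plane.

It is convenient to work in the quotient $\cD$ of the bounded derived category of
graded $S$-modules by the perfect complexes. By Buchweitz \cite{Bu}, $\cD$ is
equivalent to the category of graded MCM modules modulo maps that factor through
free modules. The shift $[-1]$ is the syzygy functor, and
$\Hom_{\cD}(N,N'[j])=\Ext^j_S(N,N')_0$ for MCM modules $N,N'$ and $j\ge1$. By
Eisenbud \cite{Ei}, an MCM module without free summands is $\coker\varphi$, where
$\varphi,\psi$ are square matrices over $R$ with entries in $\m$ and
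$\varphi\psi=\psi\varphi=f\cdot 1$. Its syzygy is $\coker\psi$, suitably twisted.
Hence $G[2]\cong G(d)$ for every $G\in\cD$.

Let $\cS$ be the class of objects of $\cD$ that are direct summands of layered
modules. It is closed under twists, even shifts and summands. It is also closed
under extensions. Indeed, let $A\to B\to C\to A[1]$ be a triangle with
$A\oplus A'\cong L$ and $C\oplus C'\cong L'$ layered. Then
$B\oplus A'\oplus C'$ is isomorphic in $\cD$ to a module extension of $L'$ by
$L$, which is layered. An MCM module in $\cS$ is a direct summand, as a module,
of the sum of a layered module and a free module. So $X$ has enough layers if
and only if $\cS=\cD$.

The following lemma is well known.

\head{Lemma 2.1.} {\em Every MCM module $N$ is a direct summand in $\cD$ of
$T[-3]$, for some module $T$ of finite length.}

\head{Proof.} Since $N$ is locally free away from $\m$, its ring of stable
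endomorphisms has finite length. Choose a homogeneous system of parameters
$y_1,y_2,y_3$ that kills this ring. The cone of $y_1$ splits, so that
$N/y_1N\cong N\oplus N(-\deg y_1)[1]$ in $\cD$. The elements $y_2,y_3$ act as
zero on this object. Repeating the step twice, we find a twist of $N[3]$ as a
summand of $N/(y_1,y_2,y_3)N$.

\head{Proposition 2.2.} {\em If $\cS$ contains both $G$ and $G[1]$ for some
nonzero $G\in\cD$, then $X$ has enough layers.}

\head{Proof.} Let $\cS'$ be the class of objects all of whose shifts lie in
$\cS$. It is closed under shifts, cones, twists and summands, and it contains
$G$. By (2.1) it suffices to show that $k\in\cS'$.

We may assume that $G=\coker\varphi$ is an MCM module without free summands. Let
$F\to G$ be a minimal free cover over $S$, and let $K$ be the Koszul complex on
$x_0,\dots,x_3$. The complex $G\otimes K$ is obtained from $G$ by four cones, so
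it lies in $\cS'$. Consider $u:F\otimes K\to G\otimes K$. Both complexes have
homology only in degrees $0$ and $1$, equal to $\Tor^R_0$ and $\Tor^R_1$ with
$k$. The map $H_0(u)$ is an isomorphism, and $H_1(u)=\psi\otimes k=0$.

Since truncation is a functor, the composite
$H_1(F\otimes K)[1]\to F\otimes K\to G\otimes K$ factors through $H_1(u)[1]$, and
so it vanishes in the derived category of $S$. Therefore $u$ factors through
$H_0(F\otimes K)=F/\m F$. The resulting map $F/\m F\to G\otimes K$ is an
isomorphism on $H_0$, so it splits the projection $G\otimes K\to G/\m G$. Thus a
twist of $k$ is a summand of $G\otimes K$.

\head{Proposition 2.3.} {\em The surface $X$ has enough layers if it contains
one of the following:}
\begin{itemize}
\item[a)] {\em a line;}
\item[b)] {\em a complete intersection curve of $\PP^3$ that is not a
hypersurface section of $X$;}
\item[c)] {\em a twisted cubic curve.}
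\end{itemize}

\head{Proof.} We may assume $d\ge2$, and then a) is a case of b). In b), the
ideal $I_C$ is a nonfree layer with two generators. Its syzygy is MCM of rank
one, hence also a layer, and (2.2) applies.

For c), let $A=S/I_C$, with canonical module $\omega$. Identifying $C$ with
$\PP^1$, we have $A=\bigoplus_jH^0(\cO_{\PP^1}(3j))$ and
$\omega=\bigoplus_jH^0(\cO_{\PP^1}(3j-2))$. Since $A[-1]\cong I_C$, we have
$A[1]\in\cS$. Since $\omega$ is a twist of $\Hom_S(I_C,S)/S$, we have
$\omega\in\cS$. For distinct points $p,q\in C$ there are exact sequences
\[
0\to A\to\omega(1)\to S/I_p\to0,\qquad
0\to\omega\to A\to S/I_{\{p,q\}}\to0 .
\]
The first shows that $S/I_p\in\cS$, and likewise $S/I_q\in\cS$. The second shows
that $(S/I_{\{p,q\}})[1]\in\cS$. The kernel of $S/I_{\{p,q\}}\to S/I_q$ is
$(S/I_p)(-1)$, so there is a triangle
\[
S/I_q\to (S/I_p)(-1)[1]\to (S/I_{\{p,q\}})[1]\to (S/I_q)[1].
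\]
Hence $(S/I_p)[1]\in\cS$. Finally $S/I_p$ is nonzero in $\cD$, for otherwise $k$
would have finite projective dimension over $S$. So (2.2) applies again.

\head{Proposition 2.4.} {\em A nonsingular quartic surface has enough layers if
it contains an ACM curve that is not a hypersurface section.}

\head{Proof.} The ideal of the curve is the cokernel of an $n\times n$ matrix
$\varphi$ with entries in $\m$ and $\det\varphi=f$, where $2\le n\le4$. The
cokernel of the transpose $\varphi^T$ is also a layer. We begin with two cases
that reduce to (2.3).

\begin{itemize}
\item[i)] Suppose that some row or column of $\varphi$ has at most two nonzero
entries $a,b$. Then $f\in\m(a,b)$. As $f$ is irreducible, $a=b=0$ is a curve as
in (2.3b).
\item[ii)] Suppose that $\varphi$ has two rows $r_1,r_2$ of linear forms, and
that each row $\lambda_1r_1+\lambda_2r_2$, for $\lambda\in\PP^1$, vanishes at
some point of $\PP^3$. All such points lie on $X$. If one of these rows vanishes
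on a line, (2.3a) applies. If not, each vanishes at exactly one point, given by
Cramer's rule by cubic forms in $\lambda$. This point varies, because $X$ would
be singular at a common zero of $r_1$ and $r_2$. So $X$ contains an irreducible
curve of degree $\le3$. It is a plane curve or a twisted cubic, and (2.3)
applies.
\end{itemize}

The case $n=2$ is covered by i). If $n=3$, we may assume by i) that no entry is
zero. The entries then have degrees $u_i+v_j$, with $u_i\ge1$, $v_j\ge0$ and
$\sum u_i+\sum v_j=4$. After transposing if necessary, two rows are linear. Three
linear forms always have a common zero, so ii) applies.

Let $n=4$. We may arrange that the diagonal entries are nonzero linear forms.
Then $\varphi_{ij}$ has degree $1+u_i-u_j$ for some integers $u_i$. These must be
equal, or $\varphi$ would be block triangular and $f$ reducible. So all entries
are linear. For constant alternating $4\times4$ matrices $\alpha,\beta$, put
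\[
A=\varphi^T\alpha\,\varphi,\qquad
q(\alpha,\beta)=\sum_{i<j}\beta_{ij}A_{ij}\in R_2 .
\]
The condition $q=0$ consists of ten bilinear equations on $\PP^5\times\PP^5$, so
it has a solution $(\alpha,\beta)$. Transposing $\varphi$ exchanges the roles of
$\alpha$ and $\beta$.

Suppose $\alpha$ has rank $2$. After row operations, $q=0$ is a linear relation
among the six $2\times2$ minors of two rows $r_1,r_2$. If these minors generated
an ideal of height $3$, the Eagon--Northcott complex would be its minimal
resolution, and they would be independent. So $r_1$ and $r_2$ are dependent at
infinitely many points of $\PP^3$. Then either one row of their pencil vanishes
on a line, or infinitely many, and hence all, vanish somewhere. We conclude by
(2.3a) or ii). The same argument applies if $\beta$ has rank $2$.

Suppose finally that $\alpha$ and $\beta$ are invertible. Then
$\Pf A=\Pf(\alpha)f$, so $G=\coker A$ is an $S$-module. The factorization of $A$
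shows that $G$ is an extension of twists of $\coker\varphi^T$ and
$\coker\varphi$, so it is layered. (For the generic determinant such extensions
were studied in \cite{BL}.) After column operations on $\varphi$, the relation
$q=0$ reads $A_{12}=A_{34}$. Thus
\[
A=\begin{pmatrix}aJ&B\\-B^T&aJ\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
With $g=\mathrm{diag}(J,-J)$, direct multiplication gives
$A\cdot gAg^T=-\Pf(A)\cdot1$. So $G$ has no free summand, and its syzygy
$\coker(gAg^T)$ is a twist of $G$. Now (2.2) applies.

\bigskip
Let $\cG$ be the Grothendieck group of graded $S$-modules. It is a
${\mathbb Z}[t,t^{-1}]$-module, with $t[M]=[M(-1)]$. Every module has a finite
resolution by MCM modules, so by the resolution theorem $\cG$ is also the
Grothendieck group of MCM modules. The next statement explains why direct
summands suffice. Its proof is the argument of Heller \cite{He}; compare
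\cite{Th}.

\head{Proposition 2.5.} {\em Suppose that $X$ has enough layers. If two MCM
modules $N,N'$ have the same class in $\cG$, then $N\oplus L\cong N'\oplus L'$
for some similar layered modules $L,L'$.}

\head{Proof.} In the free abelian group on isomorphism classes of MCM modules,
$N-N'$ is a signed sum of relations given by short exact sequences. Let
$0\to U'\to U\to U''\to0$ be the direct sum of those occurring with positive
sign, and $0\to V'\to V\to V''\to0$ the direct sum of the others. Then
$N\oplus B\cong N'\oplus B'$, where
\[
B=U'\oplus U''\oplus V,\qquad B'=U\oplus V'\oplus V''.
\]
Both $B$ and $B'$ are extensions of $D=U''\oplus V''$ by $A=U'\oplus V'$. Choose
$A_1$ and $D_1$ so that $A\oplus A_1$ and $D\oplus D_1$ are layered. Then
$L=B\oplus A_1\oplus D_1$ and $L'=B'\oplus A_1\oplus D_1$ are both extensions of
$D\oplus D_1$ by $A\oplus A_1$. So they are layered with the same factors.

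\section{Points on a Surface in $\PP^3$}

\head{Theorem 3.1.} {\em Let $X\subseteq\PP^3$ be a nonsingular surface with
enough layers, for instance one of the surfaces in $(2.3)$ or $(2.4)$.}

a) {\em Two zero-schemes $Z,Z'$ are in the same biliaison class on $X$ if and
only if $\gamma(Z)=\gamma(Z')$ and $h_{Z'}\equiv t^mh_Z\pmod{\hh}$ for some
$m\in{\mathbb Z}$.}

b) {\em If this holds and $Z,Z'$ are reduced, they can be joined by elementary
biliaisons on nonsingular curves of $X$, through reduced schemes.}

c) {\em For every $g\in A_0(X)$ and $h\in{\mathbb Z}[t,t^{-1}]$ there is a
reduced $Z$ with $\gamma(Z)=g$ and $t^mh_Z\equiv h\pmod{\hh}$ for some $m$.}

\head{Proof.} The conditions in a) are necessary by (1.2). Suppose they hold, and
write $h_{Z'}-t^mh_Z=\sum u_ih_{C_i}$, with Laurent polynomials $u_i$ and ACM
curves $C_i$. The element
\[
\delta=[S/I_{Z'}]-t^m[S/I_Z]-\sum u_i\,(1-t)[S/I_{C_i}]\in\cG
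\]
has Hilbert series zero. Its image in $K_0(X)$ is the class of the zero-cycle
$z=Z'-Z-\sum u_i(1)H\cdot C_i$, which has degree zero. By hypothesis and (1.2a)
we have $dz=\gamma(z)=0$, so $z=0$ in $A_0(X)$. By the localization sequence, the
kernel of $\cG\to K_0(X)$ is generated by the modules of finite length. So
$\delta=v[k]$ for some Laurent polynomial $v$. This $v$ is the Hilbert series of
$\delta$, and therefore $\delta=0$.

Let $\cR\subseteq\cG$ be the subgroup generated by the differences $[P]-[P(a)]$,
where $P$ is a layer and $a\in{\mathbb Z}$. Since $S$ and the $I_{C_i}$ are
layers, $\delta=0$ gives
\begin{equation}\label{R}
[I_{Z'}]-[I_Z(-m)]\in\cR .
\end{equation}
Choose sequences as in (\ref{N}),
\[
0\to F\to N\to I_Z(-m)\to0,\qquad 0\to F'\to N'\to I_{Z'}\to0,
\]
and add free summands so that $F$ and $F'$ have the same rank. Then
$[N]-[N']\in\cR$. So there are layers $P_j$ and integers $a_j$ such that
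$N\oplus\bigoplus P_j$ and $N'\oplus\bigoplus P_j(a_j)$ have the same class. By
(2.5) there are similar layered modules $L,L'$ with
$N\oplus L\cong N'\oplus L'$. This module maps onto $I_Z(-m)$ with kernel
$F\oplus L$, and onto $I_{Z'}$ with kernel $F'\oplus L'$. Now (1.1) proves a) and
b).

For c), start with $h\,[S/I_p]\in\cG$ for any point $p$. Since $A_0(X)$ is
divisible, we can add a sum $\sum n_i[S/I_{p_i}]$ with $\sum n_i=0$ to obtain an
element $\alpha$ whose zero-cycle $z$ has $\gamma(z)=g$. The Hilbert series of
$\alpha$ is $h/(1-t)$. Modulo classes of free modules, the negative of the class
of an MCM module is the class of its syzygy. So we may write
$[S]-\alpha=[N]-[F]$, with $N$ MCM and $F$ free of rank $r\ge1$. Then $N$ has
rank $r+1$, and its first Chern class is a multiple of $H$. As in the proof of
(1.1), a general map $S(-e)^r\to N$ with $e\gg0$ is injective, with cokernel
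$I_Z(-m)$ for a reduced zero-scheme $Z$. It follows that
\[
t^m[S/I_Z]-\alpha=w\,[S]
\]
for a Laurent polynomial $w$. The Hilbert series of the left side has at most a
simple pole at $t=1$, so $w=(1-t)^2v$. Thus $[Z]=z+v(1)H^2$ and
$t^mh_Z=h+v\,h_H$, which proves c).

\bigskip
Let $\Gamma\subseteq A_0(X)$ be the subgroup generated by the classes
$\gamma(C^2)$ for the ACM curves $C\subseteq X$. It is countable, because
$\mathrm{Pic}\,X$ is finitely generated.

\head{Corollary 3.2.} {\em Let $X\subseteq\PP^3$ be a nonsingular surface
containing a line, and let $o$ be a point of the line.}

a) {\em The map $Z\mapsto[Z]-(\deg Z)[o]$ is a bijection from the set of
biliaison classes of zero-schemes on $X$ to $A_0(X)$.}

b) {\em Two zero-schemes $Z,Z'$ are in the same strict liaison class on $X$ if
and only if $\gamma(Z')\equiv\pm\gamma(Z)\pmod{\Gamma}$.}

\head{Proof.} By (1.2a) we have $\gamma(o)=0$, so
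$\gamma(Z)=d\,([Z]-(\deg Z)[o])$. Since $\hh=(1)$, part a) follows from (2.3) and
(3.1).

The condition in b) is necessary by (1.2c). Conversely, given $Z$ and an ACM
curve $C$, for $e\gg0$ there is a curve in $|C+eH|$ containing $Z$. It is ACM,
and a strict link on it replaces $\gamma(Z)$ by $-\gamma(Z)-\gamma(C^2)$. Taking
$C=H$ just changes the sign. So strict links lead from $Z$ to every value of
$\gamma$ in $\pm\gamma(Z)+\Gamma$, and we finish by a).

\head{Corollary 3.3.} {\em All zero-schemes on $X$ are in the biliaison class of
a point, and hence in its strict even liaison class, in each of these cases:}
\begin{itemize}
\item[a)] {\em $X$ is a nonsingular surface of degree $\le3$;}
\item[b)] {\em $k=\overline{\mathbb F}_p$, and $X$ is a nonsingular surface of
any degree containing a line.}
\end{itemize}

\head{Proof.} In a), $X$ contains a line and is rational, so $A_0(X)=0$. In b),
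every point of a Jacobian over $k$ has finite order. So $A_0(X)$ is a torsion
group, and hence zero.

\head{Corollary 3.4.} {\em Every nonempty finite set of points in $\PP^3$ is
joined to a point by elementary biliaisons on nonsingular ACM curves, through
reduced schemes. The curves can all be taken on one nonsingular surface.}

\head{Proof.} Choose pairwise disjoint lines, one through each point. Their union
is a nonsingular curve, so it lies on a nonsingular surface $X$. By (1.2a),
$\gamma$ vanishes on every point of these lines. Apply (3.1b).

\bigskip
Thus the bound $n\le19$ and the generality hypothesis can both be removed from
the first assertion of \cite[2.7]{H}. The biliaisons cannot all be made strictly
ascending, since $n\ge56$ general points admit no strictly descending elementary
biliaison \cite[7.4]{HSS}. The next result shows that over ${\mathbb C}$ the
surface in (3.4) has to be chosen to suit the points. It is an application of
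Mumford's method.

\head{Proposition 3.5.} {\em Let $X\subseteq\PP^3_{\mathbb C}$ be any nonsingular
surface of degree $\ge4$, and let $n\ge2$. Outside a countable union of proper
closed subsets of $X^n$, a set of $n$ points is not in the strict liaison class
on $X$ of any single point.}

\head{Proof.} If $\{p_1,\dots,p_n\}$ is in the class of $p_0$, then by (1.2c)
\[
\gamma(p_1+\dots+p_n)-\varepsilon\gamma(p_0)=g
\]
for some $\varepsilon=\pm1$ and $g\in\Gamma$. For each of the countably many
pairs $(\varepsilon,g)$, this equation defines a countable union of closed
subsets of $X^{n+1}$ \cite[Ch.~10]{V}. Suppose that an irreducible one dominates
$X^n$. Let $Y$ be a desingularization of it, and regard the $p_i$ as morphisms
$Y\to X$.

Mumford's theorem \cite{Mu}, \cite[Ch.~10]{V} says that if the class of
$\sum n_ip_i(y)$ in $CH_0(X)$ is independent of $y\in Y$, then
$\sum n_ip_i^*\eta=0$ for every holomorphic $2$-form $\eta$ on $X$. Since
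$d\ge4$ we can take $\eta\ne0$, and we obtain
$p_1^*\eta+\dots+p_n^*\eta=\varepsilon\,p_0^*\eta$. At a general point of $Y$ the
left side has rank $2n$ and the right side has rank at most $2$. This is a
contradiction.

\head{Remark 3.6.} Some hypothesis is needed in (3.1a). Suppose that $d\ge2$ and
that every ACM curve on $X$ is a hypersurface section. Then every layer is free,
and biliaison preserves the object $I_Z\in\cD$ up to twist. Conversely, if
$I_Z(a)\cong I_{Z'}$ in $\cD$, then the MCM modules in (\ref{N}) agree up to twist
and free summands, and (1.1) applies. This is Rao's classification, in the form
contained in \cite[3.1]{CH}. Now let $G$ be a nonfree MCM module, with syzygy
$G'$. In the proof of (3.1c) take $\alpha=0$ and $N=G\oplus G'\oplus S$. We
obtain a scheme $Z$ with the same two invariants as the intersection of $X$ with
a general line. The two schemes are not equivalent, because $I_Z\ne0$ in $\cD$.

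Together with (2.3), (2.4) and (3.1), this describes the biliaison classes on
every nonsingular surface of degree $\le4$. On a quartic, the answer to
Question~1.3 is yes exactly when some ACM curve is not a hypersurface section.

\head{Example 3.7.} Let $X$ be a nonsingular complex quartic containing a line.
Beauville and Voisin \cite{BV} showed that the product of any two divisors on a
K3 surface is a multiple of the class of a point on a rational curve. Hence
$\Gamma=0$. The biliaison classes on $X$ correspond to $A_0(X)$, and the strict
liaison classes to $A_0(X)/\{\pm1\}$.

\head{Remark 3.8.} Let $k=\overline{\mathbb Q}$. The conjecture of Bloch and
Beilinson predicts that $A_0(X)=0$ for every nonsingular surface
$X\subseteq\PP^3_k$. If $X$ contains a line, then by (3.2) this prediction is
equivalent to the statement that any two points of $X$ are in the same biliaison
class on $X$.

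\section{Points on a Cubic Surface}

The proof of (3.1) gives no control over the number of biliaisons. On a cubic
surface we can find its order of growth.

\head{Theorem 4.1.} {\em Let $X$ be a nonsingular cubic surface. There is a
constant $c$, depending only on $X$, such that every zero-scheme of length $n$ is
joined to a point by at most $c\sqrt n$ elementary biliaisons on $X$. For $n$
general points of $X$, at least $\sqrt{2n/27}-1$ are needed.}

\head{Proof.} Write $\mu$ for the minimal number of generators. An MCM module of
rank $r$ has multiplicity $3r$, and so has $\mu\le3r$.

We begin with the lower bound. Let $Z$ consist of $n$ general points, and let $s$
be the least degree of a nonzero form in $I_Z$. Then
$n<\dim S_s=\frac32s(s+1)+1$, so $s+1>\sqrt{2n/3}$. If $a=\dim (I_Z)_s$, then
$\dim(I_Z)_{s+1}=a+3(s+1)$. Hence
\[
\mu(I_Z)\ge a+\max\{0,\,3(s+1)-3a\}\ge s+1 .
\]
An elementary biliaison changes $\mu(I_Z)$ by at most $3$, because $\mu(I_C)\le3$
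for every ACM curve $C$. A point has $\mu=3$, and the lower bound follows.

For the upper bound, all implied constants depend only on $X$.

{\bf Step 1.} {\em There is a finite set of MCM modules with the following
property: for every MCM module $N$ of rank $r$, there is a free module $F$ such
that $N\oplus F$ has a filtration with $O(r)$ factors, each a twist of a module
in the set.}

By Orlov's theorem \cite{O2}, for a cubic surface the category $\cD$ is
equivalent to the left orthogonal of $\cO_X$ in $D^b(X)$. Since $X$ is $\PP^2$
blown up at six points, $D^b(X)$ has a full exceptional collection of nine
objects beginning with $\cO_X$ \cite{O1}. So $\cD$ has a full exceptional
collection $G_1,\dots,G_8$, which we represent by MCM modules. Every $G_i[j]$ is
a twist of $G_i$ or of its syzygy. Our finite set consists of these sixteen
modules and $S$.

Since $[2]\cong(3)$, the sum $\sum_j\dim\Hom_{\cD}(G_i[j],N)$ is at most the
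length of $\Ext^1_S(G_i,N)\oplus\Ext^2_S(G_i,N)$. By (2.1), $\Ext^j_S(G_i,N)$ is
a summand of $\Ext^{j+3}_S(T_i,N)$ for $j=1,2$, where $T_i$ is a fixed module of
finite length. The dimension of $\Ext_S^{j+3}(k,N)$ is the $j$th Betti number of
the dual of $N$, which is at most $3r$. So the sum is $O(r)$.

Suppose $N$ lies in the subcategory generated by $G_1,\dots,G_i$. Then the cone
of the evaluation map
\[
A=\bigoplus_j\Hom_{\cD}(G_i[j],N)\otimes G_i[j]\longrightarrow N
\]
lies in the subcategory generated by $G_1,\dots,G_{i-1}$. Here $A$ is a sum of
$O(r)$ twists of modules in our set. Dualizing a minimal free cover of the dual
of $A$, we embed $A$ in a free module $F_1$ of rank $O(r)$ with MCM cokernel. The
cone is represented by the MCM module $(N\oplus F_1)/A$, again of rank $O(r)$.
After eight such steps we reach a free module. This proves Step~1.

{\bf Step 2.} {\em There is a finite set $\Pi$ of layers, containing $S$, with the
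following property: for every MCM module $N$ of rank $r$, there is a module $L$
of rank $O(r)$ such that both $L$ and $N\oplus L$ are layered by twists of
members of $\Pi$.}

The lines $\ell\subseteq X$ generate $\mathrm{Pic}\,X$, and $A_0(X)=0$. Moreover
$(1-t)[S/I_\ell]$ is the class of a point, and $(1-t)^2[S/I_\ell]=[k]$. So $\cG$
is generated by classes of layers. By (2.5), for each MCM module $G$ there is
then a layered module $L_G$ such that $G\oplus L_G$ is layered. Fix such a choice
for each $G$ in the finite set of Step~1. Take for $L$ the sum of $F$ and of one
copy of $L_G(a)$ for each factor $G(a)$ of $N\oplus F$.

{\bf Step 3.} Let $Z$ have length $n$. It lies on a hypersurface section $g=0$ of
$X$ with $\deg g=s=O(\sqrt n)$. Let $x,y$ be general linear forms, and let
$B=S/(I_Z,x)$. The socle of $B$ is killed by $y$, so its dimension is at most
\[
\dim_k(0:_By)=\dim_kB/yB\le\dim_kS/(g,x,y)=3s .
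\]
Hence the module $N$ in the sequence $0\to F\to N\to I_Z\to0$ of (\ref{N}) has
rank $O(\sqrt n)$. Fix such a sequence $0\to F'\to N'\to I_o\to0$ for a point
$o$. By Step~2 we obtain layered modules $M=N\oplus L$ and $M'=N'\oplus L'$. The
module $M\oplus M'$ maps onto $I_Z$ and onto $I_o$, with layered kernels
\[
E=F\oplus L\oplus M',\qquad E'=M\oplus F'\oplus L'
\]
of rank $O(\sqrt n)$. It remains to make these kernels similar.

Define the {\em content} of a filtration by layers to be the sum of its factors
in the free abelian group on layers up to twist. Let $\Lambda$ be the subgroup
generated by $\Pi$, and let $\Lambda_0$ be the kernel of $\Lambda\to\cG/\cR$.
Since $\hh=(1)$ and $A_0(X)=0$, relation (\ref{R}) holds for $Z$ and $o$ with
$m=0$. So the difference $\lambda$ of the contents of $E$ and $E'$ lies in
$\Lambda_0$.

Fix a basis of $\Lambda_0$. By the definition of $\cR$, each basis element is the
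difference of the contents of two direct sums of layers having the same class in
$\cG$. By (2.5), it is therefore the difference of the contents of two
filtrations of a single module. Fix one such module for each basis element. The
coordinates of $\lambda$ in this basis are $O(\sqrt n)$. So there is a module $Q$
of rank $O(\sqrt n)$ with two filtrations whose contents differ by $-\lambda$.
Then $E\oplus Q$ and $E'\oplus Q$ are similar. Applying (1.1) to
$M\oplus M'\oplus Q$ completes the proof.

\section{Conclusion}

The plane, the quadric and the cubic surface have two properties in common: they
contain lines, and $A_0(X)=0$. The first reduces biliaison to rational
equivalence, and does so in every degree. The second then leaves only one class.
Over ${\mathbb C}$ the second property fails in degree $\ge4$, while over
$\overline{\mathbb F}_p$ it always holds.

We have not answered Question~1.3 for all surfaces. The remaining ones have
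degree $\ge5$ and contain ACM curves other than hypersurface sections, but none
of the curves listed in (2.3). By (2.2) and (3.1), a positive answer for such a
surface would follow if the syzygy of one nonfree layer were a direct summand of
a layered module. We do not know whether this is always the case.

\end{document}
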